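\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tB}{\widetilde{\mathbf{B}}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\Did}{D_{\mathrm{dR}}^{\mathrm{id}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gal}{Gal}
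\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Colmez' reciprocity law over Lubin-Tate towers]{Colmez' reciprocity law over Lubin-Tate towers for all de Rham representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the reciprocity law of Cherbonnier-Colmez over a Lubin-Tate tower for every de Rham representation, whether or not it is crystalline, analytic or overconvergent. The usual evaluation map has to be regularized, and we show that the regularization can be omitted exactly in the analytic case. As an application, Kato's explicit reciprocity law is extended to products of conjugates of the Lubin-Tate character.
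\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $L/\QQ_p$ be finite, let $\LT$ be a Lubin-Tate formal group for a uniformizer $\pi$ of $L$, with coordinate $Z$, and let $\eta=(\eta_n)_n$ generate its Tate module. Put $L_n:=L(\eta_n)$ and $L_\infty:=\bigcup_nL_n$. We write $\chi$ for the Lubin-Tate character, $\tau:=\chi_\cyc\chi^{-1}$, and $D(-)$ for the Lubin-Tate $(\varphi,\Gamma)$-module of a representation. For every $L$-linear representation $V$ of $G_L$, Schneider and Venjakob \cite[Thm.\ 5.13]{SV15} construct an isomorphism
$$\Exp^*:H^1_\Iw(L_\infty/L,V)\xrightarrow{\sim}D(U)^{\psi=1},\qquad U:=V(\tau^{-1}).$$
Given $\mu\in H^1_\Iw(L_\infty/L,V)$, $m\geq1$ and $j\in\ZZ$, let $\mu_{m,j}\in H^1(L_m,V(\chi^{-j}))$ be the image of $\mu\otimes\eta^{\otimes-j}$. The problem studied here is to compute the Bloch-Kato dual exponentials of the $\mu_{m,j}$ from $\Exp^*(\mu)$.

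For the cyclotomic tower this was done for all de Rham $V$ by Cherbonnier and Colmez \cite[Thm.\ IV.2.1]{CC}: when $m$ is large, the dual exponentials are the coefficients of the expansion of $p^{-m}\Exp^*(\mu)$ at the point $\eta_m$. We denote this expansion, often called $\varphi^{-m}$, by $\iota_m$. On power series it is
$$\iota_m(F)=F\big(\eta_m+_\LT\exp_\LT(\pi^{-m}t)\big)\in L_m[[t]],\qquad t:=\log_\LT(Z).$$
Sano and Venjakob obtained the following analogue. Here $\bd_j$ is the standard de Rham period of $L(\chi^{-j})(1)$ (see \S\ref{sec:notation}), and $U$ is called \emph{analytic} if $\CC_p\otimes_{\sigma,L}U$ is a trivial semilinear representation for every embedding $\sigma\neq\id$ of $L$.

\begin{theorem}[{\cite[Thm.\ 3.2.1]{SaV24}}]\label{thm:SaV}
Suppose that $U$ is crystalline and analytic, that its Hodge-Tate weights at $\id$ are $\geq1$, and that $\varphi$ on $D_{\cris}(U)$ avoids certain eigenvalues in $\pi^\ZZ\cup q\pi^\ZZ$, where $q$ is the order of the residue field of $L$. Then
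\begin{equation}\label{f:naive}
\pi^{-m}\iota_m(\Exp^*(\mu))\otimes\bd_1=\sum_{j\in\ZZ}\exp^*(\mu_{m,j}).
\end{equation}
\end{theorem}

They also prove this formula for $V=L(\tau)$, apart from the coefficient of $t^{j-1}$ when $\pi^j=q$ \cite[Thm.\ 1.2.1]{SaV24}, and use it to reprove Kato's explicit reciprocity law \cite[Thm.\ II.2.1.7]{Ka}. They ask whether the eigenvalue condition is needed, and in \cite[\S4]{SaV26} they remove conditions from Theorem \ref{thm:SaV} by working along unramified towers. Both papers rest on Lubin-Tate regulator maps, which are defined for $U$ crystalline and analytic.

Berger and Fourquaux \cite[Thm.\ 3.3.1]{BF} have a parallel formula for the classes that they attach to analytic crystalline representations, and \cite{MSVW} develops dual exponentials for the analytic cohomology of analytic $(\varphi,\Gamma)$-modules. Earlier reciprocity laws and Perrin-Riou maps for Lubin-Tate towers, which predate the map $\Exp^*$, are found in \cite{Wi,Ts,Zh,Fo}.

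If $L\neq\QQ_p$, analyticity is a strong restriction. Without it $D(U)$ is usually not overconvergent (\cite{FX}, \cite[\S1.3]{BF}), so that the left side of \eqref{f:naive} is not even defined.

\subsection{Main results}

We show that the reciprocity law nevertheless holds for all de Rham representations, once $\iota_m$ is regularized as follows.

Put $H:=G_{L_\infty}$ and let $y\in D(U)^{\psi=1}$. The rule
$$\Lambda_y(\varphi^{-n}X):=\psi^n\langle X,y\rangle\qquad(X\in D(U^*),\ n\geq0)$$
extends by continuity to the $(\varphi,\Gamma)$-module of $U^*$ over the perfect period ring. The key observation is that $\Lambda_y$ takes elements with topologically nilpotent Teichm\"uller coordinates to \emph{power series} in $Z$ (Proposition \ref{prop:Lambda}). These can be expanded at every $\eta_m$, and so $\Lambda_y$ localizes to a map
$$\Lambda_{y,m}:(B_\dR\otimes_LU^*)^H\to L_m((t)).$$
For de Rham $U$, its restriction to $\Did(U^*):=(B_\dR\otimes_LU^*)^{G_L}$ is an element
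$$\iota_m^\reg(y)\in L_m((t))\otimes_L\Did(U).$$
The definition involves only $y$, the operators $\varphi,\psi$ and the periods of $U$. Write $\exp^{*,\id}$ for the component of $\exp^*$ at the identity embedding of $L$. When $U$ is analytic, it is the only component.

\begin{theorem}\label{thm:main}
Let $V$ be any $L$-linear de Rham representation of $G_L$. For all $\mu\in H^1_\Iw(L_\infty/L,V)$ and all $m\geq1$ we have
$$\pi^{-m}\iota_m^\reg(\Exp^*(\mu))\otimes\bd_1=\sum_{j\in\ZZ}\exp^{*,\id}(\mu_{m,j})\qquad\text{in }L_m((t))\otimes_L\Did(V).$$
\end{theorem}

The $j$-th summand is viewed in $L_mt^j\otimes_L\Did(V)$ by dropping the factor $\eta^{\otimes-j}$. Since de Rham representations are stable under induction and change of coefficients, the theorem also computes the entire dual exponential, over any base field. This is the generality of \cite{CC}.

\begin{corollary}\label{cor:K}
Let $K/L$ be finite, $K_m:=KL_m$, and let $V_0$ be a $\QQ_p$-linear de Rham representation of $G_K$. Put $V:=L\otimes_{\QQ_p}\Ind_{G_K}^{G_L}V_0$. Let $\nu=(\nu_m)_m\in H^1_\Iw(K_\infty/K,V_0)$ have image $\mu\in H^1_\Iw(L_\infty/L,V)$. Then, for $m\geq1$, the constant term of $\pi^{-m}\iota_m^\reg(\Exp^*(\mu))\otimes\bd_1$ is $\exp^*_{K_m,V_0}(\nu_m)$.
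\end{corollary}

\begin{proof}
Let $K'$ run over the field factors of $K\otimes_LL_m$, one of which is $K_m$. Shapiro's lemma gives $H^1(L_m,\Ind V_0)=\bigoplus_{K'}H^1(K',V_0)$ and $D_{\dR,L_m}(\Ind V_0)=\bigoplus_{K'}D_{\dR,K'}(V_0)$, compatibly with $\exp^*$. The class $\mu_{m,0}$ is $1\otimes\nu_m$, with $\nu_m$ placed in the summand $K'=K_m$. Since $B_\dR\otimes_LV=B_\dR\otimes_{\QQ_p}\Ind V_0$, we have $\exp^{*,\id}(1\otimes\nu_m)=\exp^*(\nu_m)$. Now apply Theorem \ref{thm:main}.
\end{proof}

The next result determines when the regularization can be omitted.

\begin{theorem}\label{thm:analytic}
Let $U$ be de Rham and $y\in D(U)^{\psi=1}$.
\begin{itemize}
\item[(i)] If $U$ is analytic, then $y$ is overconvergent and $\iota_m^\reg(y)=\iota_m(y)$ for all $m\geq m(U)$.
\item[(ii)] If $U$ is analytic and crystalline and $y\in\cR^+[1/t]\otimes_LD_\cris(U)$, this equality holds for all $m\geq1$. Here $\cR^+$ is the ring of analytic functions on the open unit disk over $L$.
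\item[(iii)] Conversely, if $y$ is overconvergent and $\iota_m(y)\in L_m((t))\otimes_L\Did(U)$ for all large $m$, then $y\in D(U')$ for an analytic subrepresentation $U'\subseteq U$.
\end{itemize}
\end{theorem}

Thus \eqref{f:naive} itself holds for large $m$ whenever $U$ is analytic and de Rham, with no condition on weights or eigenvalues. It cannot hold for all large $m$ unless $\Exp^*(\mu)$ comes from an analytic subrepresentation. The hypothesis on $y$ in (ii) is the inclusion through which \cite{SaV24} defines $\iota_m$. We therefore recover \cite[Thms.\ 1.2.1 and 3.2.1]{SaV24} without their eigenvalue conditions.

Outside the analytic case, Theorem \ref{thm:main} gives a concrete formula already in rank one. Let $E\supseteq L$ be a finite Galois extension of $\QQ_p$, used as a field of coefficients, and write $q=p^f$. An embedding $\sigma$ of $L$ acts on the residue field by $x\mapsto x^{p^{i(\sigma)}}$ with $0\leq i(\sigma)<f$. For a power series $F$, let $F^\sigma$ be obtained by applying $\sigma$ to its coefficients. Choose integers $k_\sigma$ for the embeddings $\sigma:L\to E$ other than $\id$, and put
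$$\rho:=\prod_{\sigma\neq\id}(\sigma\circ\chi)^{k_\sigma},\qquad \ell_n(Z):=\prod_{\sigma\neq\id}\Big(\sigma(\pi)^n\log_\LT^\sigma\big(Z^{p^{i(\sigma)}}\big)\Big)^{k_\sigma}.$$
Let $v$ be a basis of $E(\rho^{-1})$ and let $t_\rho$ be the period of $\rho$ defined in \S\ref{sec:periods}. For $u\in\varprojlim_nL_n^\times$ with Coleman series $g_u$, let $\kappa_{m,j,\rho}(u)\in H^1(L_m,E(\chi^{-j}\rho^{-1})(1))$ be the image of the twisted Kummer class $\Kum(u)\otimes\eta^{\otimes-j}\otimes v$. Let $\partial=d/dt$ be the invariant derivation.

\begin{theorem}\label{thm:Kato}
For all $j,m\geq1$ and all integers $k_\sigma$ we have
$$\exp^{*,\id}(\kappa_{m,j,\rho}(u))=\lim_{n\to\infty}\frac{1}{(j-1)!\,\pi^{nj}}\Tr_{L_n/L_m}\bigg(\partial^{j-1}\Big(\frac{\partial\log g_u}{\ell_n}\Big)\Big|_{Z=\eta_n}\bigg)\cdot(\bd_j\otimes t_\rho v),$$
the limit being taken in $L_m\otimes_LE$.
\end{theorem}

For $\rho=1$ the sequence is constant from $n=m$ on, and this is Kato's law. The remaining components of $\exp^*$ are given by the same theorem after changing the embedding of $L$ into $E$.

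All of this follows from a residue formula (Theorem \ref{thm:residue}). That formula holds for every $V$, de Rham or not, and covers all embeddings of $L$.

\begin{remark}
The method owes much to Colmez' work on the cyclotomic tower. Pairings between $\psi$-compatible sequences and perfect $(\varphi,\Gamma)$-modules occur in \cite{Co10a}, and they are expressed by residues at torsion points in \cite[\S VI.3]{Co10b}. Vanishing statements like that of Appendix \ref{app}, and sums of Frobenius translates as in \S\ref{sec:exp}, are used in \cite{Co98}. Our contribution is to use such a pairing as a substitute for overconvergence.
\end{remark}

\subsection{Notation}\label{sec:notation}

The facts listed here can be found in \cite{Sc}, \cite[\S\S3--5]{SV15} and \cite[\S\S8--9]{Co02}. Put $\Gamma:=\Gal(L_\infty/L)$ and $\bA_L^+:=o_L[[Z]]$, and let $\bA_L$ be the $\pi$-adic completion of $o_L((Z))$. On $\bA_L$ we have $\varphi(Z)=[\pi](Z)$, and the continuous operator $\psi$ defined by $\varphi\psi=\pi^{-1}\Tr_{\bA_L/\varphi(\bA_L)}$. For $F\in\bA_L$, let $\Res(F\,dt)$ be the coefficient of $Z^{-1}$ in $F\cdot\log_\LT'$. Then
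\begin{equation}\label{f:respsi}
\Res(\psi(F)\,dt)=\Res(F\,dt).
\end{equation}

Let $\tA:=W(\CC_p^\flat)_L$ and $\tA^+:=W(o_{\CC_p^\flat})_L$ be the rings of ramified Witt vectors, with the weak topology and the bijective $q$-Frobenius $\varphi$. Let
$$\tA^{++}:=\ker\big(\tA^+\to W(\overline{\mathbb F}_p)_L\big)=\Big\{\sum_{k\geq0}\pi^k[x_k]\ :\ |x_k|<1\Big\}.$$
The ring $\bA_L$ is a topological subring of $\tA^H=W(\widehat L_\infty^\flat)_L$, and $\widehat L_\infty^\flat$ is the completed perfection of $\bA_L/\pi$. We have $Z\in\tA^{++}$ and $\theta(\varphi^{-n}Z)=\eta_n$. The groups $Z^N\tA^{++}+\pi^k\tA$ form a basis of open neighbourhoods of $0$ in $\tA$, and $\varphi^n(x)\to0$ for $x\in\tA^{++}$.

Put $Q_m:=\varphi^m(Z)/\varphi^{m-1}(Z)$ for $m\geq1$. The element $\xi:=\varphi^{-m}(Q_m)=Z/\varphi^{-1}(Z)$ generates the kernel of $\theta$ on $\tA^+$, and both $\xi$ and $t$ are uniformizers of $B_\dR^+$. The map $\iota_m:\tA^+\to B_\dR^+$ is $\varphi^{-m}$ followed by the inclusion. On power series it is given by the formula above, which implies
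\begin{equation}\label{f:iota}
\iota_m(F)=\sum_{k\geq0}\frac{(\partial^kF)(\eta_m)}{k!\,\pi^{mk}}t^k,\qquad\iota_m(\psi F)=\pi^{-1}\Tr_{L_{m+1}/L_m}\iota_{m+1}(F)\qquad(m\geq1).
\end{equation}
Traces are taken coefficientwise, and $c_j$ will denote the coefficient of $t^j$.

Let $\bA\subseteq\tA$ be the completed maximal unramified extension of $\bA_L$. For a finite free $o_L$-module $S$ with continuous $G_L$-action, put
$$D(S):=(\bA\otimes_{o_L}S)^H,\qquad\tD(S):=(\tA\otimes_{o_L}S)^H,\qquad\tD^{++}(S):=(\tA^{++}\otimes_{o_L}S)^H.$$
Then $\tD(S)=\tA^H\otimes_{\bA_L}D(S)$. For $L$-linear representations we invert $\pi$. All pairings obtained from $S^*\times S\to o_L$ by extending scalars are written $\langle\,,\rangle$. The projection formula reads $\psi\langle\varphi X,y\rangle=\langle X,\psi y\rangle$.

Finally, let $\epsilon$ generate $\ZZ_p(1)$ and put $t_p:=\log[\epsilon]$ and $\bd_j:=t^jt_p^{-1}\otimes\eta^{\otimes-j}\otimes\epsilon$. \emph{Throughout, $S$ is a $G_L$-stable lattice in $U=V(\tau^{-1})$.} Note that $V(\chi^{-j})^*(1)=U^*(\chi^{j+1})$.

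\subsection{Sign conventions}

We follow \cite[\S1.4 and Appendix C]{SaV24}. The map $\exp$ is the connecting homomorphism of the fundamental exact sequence of \cite{BK}. For de Rham $V$, the map $\exp^*$ is normalized so that
\begin{equation}\label{f:dual}
\inv(\exp(x)\cup z)=\Tr_{L_m/L}\langle x,\exp^{*,\id}(z)\rangle
\end{equation}
for $x\in L_m\otimes_L\Did(V^*(1))$ and $z\in H^1(L_m,V)$. Here $\inv:H^2(L_m,L(1))\to L$ is $L$-linear, and $t_p^{-1}\otimes\epsilon$ is identified with $1$.

Local duality in the tower gives a pairing
$$\{\,,\}:H^1(H,S^*)\times H^1_\Iw(L_\infty/L,S(\tau))\to o_L.$$
Namely, modulo $\pi^k$ the class $c\otimes\eta$ is the restriction of some $c_n\in H^1(L_n,S^*(\chi)/\pi^k)$, and $\{c,\mu\}\equiv\inv(c_n\cup\mu_{n,0})$. Since $\chi\equiv1\bmod\pi^k$ on $G_{L_k}$, the adjointness of restriction and corestriction gives
\begin{equation}\label{f:twist}
\inv(c\cup\mu_{m,j})=\{c|_H\otimes\eta^{\otimes-j-1},\mu\}\qquad\text{for }c\in H^1(L_m,U^*(\chi^{j+1})).
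\end{equation}
Define $\delta:\tD(S^*)\to H^1(H,S^*)$ by $\delta(X):=[g\mapsto(g-1)b]$, where $b\in\tA\otimes S^*$ satisfies $(\varphi-1)b=X$. By its construction in \cite[\S5]{SV15}, the element $y=\Exp^*(\mu)$ is characterized by
\begin{equation}\label{f:Exp}
\{\delta(X),\mu\}=\Res(\langle X,y\rangle\,dt)\qquad\text{for all }X\in D(S^*).
\end{equation}

\section{Regularized evaluation maps}

This section constructs $\iota_m^\reg$. Until Definition \ref{def:reg}, the representation $U$ is arbitrary. We fix $y\in D(S)^{\psi=1}$; all constructions extend to $D(U)^{\psi=1}$ by linearity.

\subsection{Two lemmas}

The first lemma is a form of Tate's almost \'etale descent. A proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem:lift}
Let $a\in\tA^+$ be a non-zero element generating an $H$-stable ideal. Then
$$(a^{-1}\tA^{++}\otimes S^*)^H\to\big((a^{-1}\tA^{++}/\tA^{++})\otimes S^*\big)^H$$
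is surjective. In particular, if $a$ is fixed by $H$, then $\tD^{++}(S^*)$ surjects onto $\big((\tA^{++}/a\tA^{++})\otimes S^*\big)^H$.
\end{lemma}

\begin{lemma}\label{lem:dense}
The groups $Z^N\tD^{++}(S^*)+\pi^k\tD(S^*)$ form a basis of open neighbourhoods of $0$ in $\tD(S^*)$. The submodule $D_\infty:=\bigcup_n\varphi^{-n}D(S^*)$ is dense.
\end{lemma}

\begin{proof}
We have $\tA^{++}\cap\pi^k\tA=\pi^k\tA^{++}$. So Lemma \ref{lem:lift} for $a=\pi^k$ shows that $\tD^{++}(S^*)+\pi^k\tD(S^*)$ is the module of $H$-invariants in $(\tA^{++}+\pi^k\tA)\otimes S^*$. Multiplying by $Z^N$ proves the first claim.

For the second it suffices to show that the ring $\bA_\infty:=\bigcup_n\varphi^{-n}\bA_L$ is dense in $\tA^H$. Let $x$ lie in the perfection of $\bA_L/\pi$ and let $x_n\in\bA_\infty$ lift $x^{1/q^n}$. Then $x_n^{q^n}\to[x]$. As the Teichm\"uller map is continuous, the closure of $\bA_\infty$ contains $[x]$ for every $x\in\widehat L_\infty^\flat$. It therefore equals $\tA^H$.
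\end{proof}

\subsection{Extending the pairing}

\begin{proposition}\label{prop:Lambda}
There is a unique continuous $\bA_L$-linear map $\Lambda_y:\tD(S^*)\to\bA_L$ such that $\Lambda_y=\langle-,y\rangle$ on $D(S^*)$ and $\Lambda_y=\psi\circ\Lambda_y\circ\varphi$. It satisfies
$$\Lambda_y(\tD^{++}(S^*))\subseteq\bA_L^+.$$
\end{proposition}

\begin{proof}
On $D_\infty$ we must put $\Lambda_y(\varphi^{-n}X):=\psi^n\langle X,y\rangle$ for $X\in D(S^*)$. By the projection formula and $\psi y=y$, this is well defined and $\bA_L$-linear. We claim that
\begin{equation}\label{f:claim}
\Lambda_y(X)\in\bA_L^++\pi^k\bA_L\qquad\text{for }X\in D_\infty\cap\big(\tD^{++}(S^*)+\pi^k\tD(S^*)\big).
\end{equation}
Let $i\geq0$. For large $n$ the element $\varphi^n(Z^iX)$ lies in $D(S^*)$, and \eqref{f:respsi} gives
$$\Res(Z^i\Lambda_y(X)\,dt)=\Res(\langle\varphi^n(Z^iX),y\rangle\,dt).$$
Modulo $\pi^k$, the elements $\varphi^n(Z^iX)$ tend to $0$. Hence the left side, which does not depend on $n$, is divisible by $\pi^k$. As this holds for all $i\geq0$ and $\log_\LT'$ is a unit of $\bA_L^+$, we obtain \eqref{f:claim}.

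Multiplying \eqref{f:claim} by $Z^N$ and using Lemma \ref{lem:dense}, we see that $\Lambda_y$ is continuous on the dense submodule $D_\infty$. Since $\bA_L$ is complete, it extends uniquely to $\tD(S^*)$, and its properties persist by continuity. The inclusion \eqref{f:claim} extends to the whole open subgroup $\tD^{++}(S^*)+\pi^k\tD(S^*)$. Letting $k\to\infty$ gives the last assertion.
\end{proof}

\subsection{Localization at torsion points}

We give $B_\dR^+/t^N=\tA^+[1/\pi]/\xi^N$ its usual Banach topology, for which the image of $\tA^+$ is the unit ball.

\begin{proposition}\label{prop:local}
For each $m\geq1$ there is a unique $L_m((t))$-linear map
$$\Lambda_{y,m}:(B_\dR\otimes_LU^*)^H\to L_m((t))$$
which sends $(B_\dR^+\otimes_LU^*)^H$ into $L_m[[t]]$ and satisfies $\Lambda_{y,m}\circ\iota_m=\iota_m\circ\Lambda_y$ on $\tD^{++}(U^*)$. It induces continuous maps $((B_\dR^+/t^N)\otimes_LU^*)^H\to L_m[t]/t^N$, and
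\begin{equation}\label{f:trace}
\Lambda_{y,m}=\pi^{m-n}\Tr_{L_n/L_m}\circ\Lambda_{y,n}\qquad(n\geq m).
\end{equation}
\end{proposition}

\begin{proof}
The image of $Q_m$ in the domain $\tA^+/\tA^{++}$ is $\pi$. Hence $\tA^{++}/Q_m^N\tA^{++}\to\tA^+/Q_m^N$ is injective, with cokernel killed by $\pi^N$. Together with Lemma \ref{lem:lift} for $a=Q_m^N$, this shows that $\iota_m$ induces an isomorphism
$$\tD^{++}(U^*)/Q_m^N\xrightarrow{\sim}\big((B_\dR^+/t^N)\otimes_LU^*\big)^H,$$
under which the image of $\tD^{++}(S^*)$ is open. It also induces an isomorphism of rings $\bA_L^+[1/\pi]/Q_m^N\simeq L_m[t]/t^N$. By Proposition \ref{prop:Lambda}, we may reduce $\Lambda_y$ modulo $Q_m^N$ to get an $L_m[t]$-linear map
$$\big((B_\dR^+/t^N)\otimes_LU^*\big)^H\to L_m[t]/t^N.$$
This map is continuous, because it takes an open lattice into the bounded image of $\bA_L^+$. Passing to the limit over $N$ and inverting $t$ proves existence and uniqueness.

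For $X\in\tD^{++}(U^*)$ we have $\iota_m(X)=\iota_{m+1}(\varphi X)$. So \eqref{f:iota} gives
$$\Lambda_{y,m}(\iota_mX)=\iota_m(\psi\Lambda_y(\varphi X))=\pi^{-1}\Tr_{L_{m+1}/L_m}\Lambda_{y,m+1}(\iota_mX),$$
and \eqref{f:trace} follows from uniqueness.
\end{proof}

\begin{definition}\label{def:reg}
If $U$ is de Rham, then $\Did(U)$ is dual to $\Did(U^*)$, and we define $\iota_m^\reg(y)\in L_m((t))\otimes_L\Did(U)$ by
$$\langle x,\iota_m^\reg(y)\rangle=\Lambda_{y,m}(x)\qquad\text{for all }x\in\Did(U^*).$$
\end{definition}

\section{The reciprocity law}

We now compute the pairing of $\mu$ with Bloch-Kato exponentials as a residue, and deduce Theorem \ref{thm:main}. In \S\S\ref{sec:pair}--\ref{sec:res} the representation $V$ is arbitrary. We put $y:=\Exp^*(\mu)$, and after scaling we assume $\mu\in H^1_\Iw(L_\infty/L,S(\tau))$.

\subsection{The Iwasawa pairing on the perfect module}\label{sec:pair}

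\begin{lemma}\label{lem:pair}
The map $\delta$ vanishes on $\tD^{++}(S^*)$ and satisfies $\delta\circ\varphi=\delta$. For every $X\in\tD(S^*)$ we have
$$\{\delta(X),\mu\}=\Res(\Lambda_y(X)\,dt).$$
\end{lemma}

\begin{proof}
Clearly $\delta$ kills $(\varphi-1)\tD(S^*)$. This module contains $\tD^{++}(S^*)$, since $\sum_{n\geq0}\varphi^n(X)$ converges for $X\in\tD^{++}(S^*)$. This proves the first sentence.

By \eqref{f:respsi}, both sides of the formula are unchanged when $X$ is replaced by $\varphi X$. They agree on $D(S^*)$ by \eqref{f:Exp}, hence on $D_\infty$. Both vanish on $\tD^{++}(S^*)$, the right side by Proposition \ref{prop:Lambda}. By Lemma \ref{lem:dense} we have $\tD(S^*)=D_\infty+\tD^{++}(S^*)+\pi^k\tD(S^*)$. So the two sides are congruent modulo $\pi^k$ for every $k$.
\end{proof}

\subsection{The exponential map over $L_\infty$}\label{sec:exp}

Let
$$\exp_\infty:\big((B_\dR/B_\dR^+)\otimes_{\QQ_p}U^*\big)^H\to H^1(H,U^*)$$
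be the connecting homomorphism obtained from $0\to\QQ_p\to B_e\to B_\dR/B_\dR^+\to0$, where $B_e$ is the ring of Frobenius invariants in $B_{\max}$ (equivalently, in $B_\cris$). We shall express $\exp_\infty$ through $\delta$.

We need some standard facts from \cite[\S\S8--9]{Co02}. Let $L^0$ be the maximal unramified subfield of $L$ and $\varphi_p$ the absolute Frobenius. The $\pi$-adic completion $A_{\max,L}$ of $\tA^+[\xi/\pi]$ is stable under $\varphi$, and $B_{\max,L}^+:=A_{\max,L}[1/\pi]$ equals $B_{\max}^+\otimes_{L^0}L$. The ring $B_{\max,L}:=B_{\max,L}^+[1/t_p]$ satisfies $B_{\max,L}^{\varphi=1}=B_e\otimes_{\QQ_p}L$. The maps $\iota^\sigma:=\varphi_p^{i(\sigma)}\otimes\sigma$, for $\sigma:L\to\overline L$, together form a $G_L$-equivariant homomorphism of $L$-algebras
$$\underline\iota:B_{\max,L}\to\prod_\sigma B_\dR=B_\dR\otimes_{\QQ_p}L,$$
which is the natural inclusion on $B_e\otimes_{\QQ_p}L$. For $\sigma\neq\id$ the period $\iota^\sigma(t)$ is a unit of $B_\dR^+$, reflecting the fact that $\chi$ has weight $0$ at $\sigma$. As $Z=\xi\varphi^{-1}(Z)$ divides $t$ in $B_{\max,L}^+$, we get
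\begin{equation}\label{f:units}
\iota^\sigma(t),\ \iota^\sigma(\xi),\ \iota^\sigma(\varphi^{-1}Z)\in(B_\dR^+)^\times\qquad(\sigma\neq\id).
\end{equation}

Put $\varpi:=[\epsilon]-1$ and $P:=\varpi/\varphi^{-1}(\varpi)\in\tA^+$. The element $\varpi$ is a unit of $\tA$ and divides $t_p$ in $B^+_{\max}$. So $\tA^+[1/\pi\varpi]$ is a subring of both $\tA[1/\pi]$ and $B_{\max,L}$. In $B_\dR^+$, the element $\varphi_p^r(\varpi)$ is a uniformizer for $r\geq0$ and a unit for $r<0$. Therefore
\begin{equation}\label{f:units2}
\underline\iota(\varphi^{-1}\varpi),\ \underline\iota(\varphi^nP)\in(B_\dR^+\otimes_{\QQ_p}L)^\times\qquad(n\geq1).
\end{equation}
Moreover $P$ is a product of generators of the kernels of the maps $\theta\varphi_p^i$ on $W(o_{\CC_p^\flat})$, for $0\leq i<f$. Hence $P$ generates a $G_L$-stable ideal, $\xi$ divides $P$, and by the Chinese remainder theorem $\underline\iota$ induces
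$$\tA^+[1/\pi]/P^h\simeq(B_\dR^+/t^h)\otimes_{\QQ_p}L\qquad(h\geq1).$$
Since $P\equiv q\bmod\tA^{++}$, we may replace $\tA^+$ by $\tA^{++}$ on the left. Put
$$\cP_h:=(P^{-h}\tA^{++}\otimes_{o_L}U^*)^H\subseteq\tD(U^*),$$
and define the principal part $\pp(Y)$ of $Y\in\cP_h$ to be the class of $\underline\iota(Y)$ modulo $B_\dR^+\otimes_{\QQ_p}U^*$. Lemma \ref{lem:lift} for $a=P^h$ gives an exact sequence
\begin{equation}\label{f:pp}
0\to\tD^{++}(U^*)\to\cP_h\xrightarrow{\pp}\big((t^{-h}B_\dR^+/B_\dR^+)\otimes_{\QQ_p}U^*\big)^H\to0.
\end{equation}

\begin{proposition}\label{prop:exp}
For $Y\in\cP_h$ we have $\exp_\infty(\pp(Y))=\delta(Y)$.
\end{proposition}

\begin{proof}
By \eqref{f:pp} and Lemma \ref{lem:pair}, both sides depend only on $\pp(Y)$. The element $\underline\iota(\varphi^{-1}Z)$ is an $H$-invariant unit of $B_\dR^+\otimes_{\QQ_p}L$, by \eqref{f:units} and because $\eta_1\neq0$. Using \eqref{f:pp} again, we may thus assume that
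$$Y=\varphi^{-1}(Z)^rY'\qquad\text{with }Y'\in\cP_h,\quad r:=h[L:\QQ_p]+1.$$

We first sum the Frobenius translates of $Y$. From $Z\in\pi A_{\max,L}$ and $Q_n\in(\pi,Z)\bA_L^+$ we get $\varphi^{n-1}(Z)\in\pi^nA_{\max,L}$. Also $t_p^hY'$ lies in $B_{\max,L}^+\otimes_LU^*$, so its $\varphi$-orbit is bounded. As $q$ has $\pi$-adic valuation $[L:\QQ_p]$, the elements
$$t_p^h\varphi^n(Y)=q^{-nh}\varphi^{n-1}(Z)^r\varphi^n(t_p^hY')$$
tend to $0$ in $B_{\max,L}^+\otimes_LU^*$. Hence $s:=\sum_{n\geq0}\varphi^n(Y)$ converges in $t_p^{-h}B_{\max,L}^+\otimes_LU^*$. It is fixed by $H$, and $(\varphi-1)s=-Y$. Taking principal parts is continuous on this Banach space, and by \eqref{f:units2} the terms with $n\geq1$ have principal part $0$. So $s$ has principal part $\pp(Y)$.

Next we solve $(\varphi-1)b=Y$. The $o_L$-linear map $\varphi-P^h$ is surjective on $\tA^+$. Indeed, modulo $\pi$ this amounts to solving monic equations in $o_{\CC_p^\flat}$, and $\tA^+$ is $\pi$-adically complete. Choose $b'\in\tA^+\otimes_{o_L}U^*$ with $\varphi(b')-P^hb'=\varpi^hY$, and put $b:=\varphi^{-1}(\varpi)^{-h}b'$. Then $(\varphi-1)b=Y$ in $\tA^+[1/\pi\varpi]\otimes_LU^*$. By \eqref{f:units2}, the principal part of $b$ is $0$.

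It follows that $b+s$ lies in $(B_{\max,L}\otimes_LU^*)^{\varphi=1}=B_e\otimes_{\QQ_p}U^*$ and lifts $\pp(Y)$. Thus $\exp_\infty(\pp(Y))$ is the class of the cocycle $g\mapsto(g-1)(b+s)=(g-1)b$ on $H$, which is $\delta(Y)$.
\end{proof}

\subsection{The residue formula}\label{sec:res}

We regard $B_\dR\otimes_LU^*$ as the direct factor of $B_\dR\otimes_{\QQ_p}U^*$ belonging to $\sigma=\id$.

\begin{theorem}\label{thm:residue}
Let $V$ be any $L$-linear representation of $G_L$, let $\mu\in H^1_\Iw(L_\infty/L,V)$ and put $y=\Exp^*(\mu)$.
\begin{itemize}
\item[(i)] Every $x\in((B_\dR/B_\dR^+)\otimes_{\QQ_p}U^*)^H$ is of the form $\pp(Y)$ with $Y\in\cP_h$ for some $h$, and
$$\{\exp_\infty(x),\mu\}=\Res(\Lambda_y(Y)\,dt).$$
\item[(ii)] For $x\in(B_\dR\otimes_LU^*)^H$ and every $m\geq1$ we have
$$\{\exp_\infty(x),\mu\}=\pi^{-m}\Tr_{L_m/L}c_{-1}(\Lambda_{y,m}(x)).$$
\end{itemize}
\end{theorem}

\begin{proof}
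Part (i) combines \eqref{f:pp}, Proposition \ref{prop:exp} and Lemma \ref{lem:pair}.

For (ii), let $x\in t^{-h}B_\dR^+\otimes_LU^*$. By the proof of Proposition \ref{prop:local}, there is an element $X\in Q_m^{-h}\tD^{++}(U^*)$ with $\iota_m(X)\equiv x$ modulo $B_\dR^+\otimes_LU^*$. Then $Y:=\varphi^{-m}(X)$ lies in $\xi^{-h}\tD^{++}(U^*)\subseteq\cP_h$. By \eqref{f:units} it has no pole at any $\sigma\neq\id$, so $\pp(Y)$ is the class of $x$. From (i) and \eqref{f:respsi} we obtain
$$\{\exp_\infty(x),\mu\}=\Res(F\,dt),\qquad F:=\Lambda_y(X)\in Q_m^{-h}\bA_L^+[1/\pi].$$

Let $Q\in o_L[Z]$ be the minimal polynomial of $\eta_m$, which differs from $Q_m$ by a unit of $\bA_L^+$. By Weierstrass division, $F\log_\LT'=G+R/Q^h$ with $G\in\bA_L^+[1/\pi]$ and a polynomial $R$ of degree less than $h\deg Q$. The image of $R/Q^h$ in $\bA_L[1/\pi]$ is its expansion at $Z=\infty$. By the residue theorem for rational functions, $\Res(F\,dt)$ is therefore the sum of the residues of $F\,d\log_\LT$ at the conjugates of $\eta_m$. The substitution $Z=\eta_m+_\LT\exp_\LT(\pi^{-m}t)$ turns $d\log_\LT$ into $\pi^{-m}dt$. Hence
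$$\Res(F\,dt)=\pi^{-m}\Tr_{L_m/L}c_{-1}(\iota_mF).$$
Finally, $\iota_m(F)=\Lambda_{y,m}(\iota_mX)\equiv\Lambda_{y,m}(x)$ modulo $L_m[[t]]$.
\end{proof}

\begin{remark}
By \eqref{f:twist}, part (i) computes $\inv(\exp(x)\cup\mu_{m,j})$ for all $x$ in the tangent space of $V(\chi^{-j})^*(1)$ over $L_m$. So it also expresses the components of $\exp^*(\mu_{m,j})$ at $\sigma\neq\id$ in terms of $y$ itself.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

Let $V$ be de Rham and fix $j\in\ZZ$. Write
$$\exp^{*,\id}(\mu_{m,j})=z_j\otimes\bd_{j+1}\qquad\text{with }z_j\in L_m\otimes_L\Did(U).$$
In $L_m((t))\otimes_L\Did(V)$ this element is $t^jz_j\otimes\bd_1$. So we have to show that $z_j=\pi^{-m}c_j(\iota_m^\reg(y))$.

Let $x\in L_m\otimes_L\Did(U^*)$. Then $x':=t^{-j-1}x\otimes\eta^{\otimes j+1}$ lies in $L_m\otimes_L\Did(U^*(\chi^{j+1}))$, and its pairing with $z_j\otimes\bd_{j+1}$ is $\langle x,z_j\rangle$. Using in turn \eqref{f:dual}, \eqref{f:twist}, Theorem \ref{thm:residue}(ii) and Definition \ref{def:reg}, we find
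\begin{align*}
\Tr_{L_m/L}\langle x,z_j\rangle&=\inv(\exp(x')\cup\mu_{m,j})\\
&=\{\exp_\infty(t^{-j-1}x),\mu\}\\
&=\pi^{-m}\Tr_{L_m/L}c_j(\Lambda_{y,m}(x))\\
&=\Tr_{L_m/L}\big\langle x,\pi^{-m}c_j(\iota_m^\reg(y))\big\rangle.
\end{align*}
The pairing $\Tr_{L_m/L}\langle\,,\rangle$ is perfect, so the theorem follows. \qed

\section{Comparison with the usual evaluation map}

This section proves Theorem \ref{thm:analytic}.

\subsection{Overconvergent elements}

For $a\geq1$ let $R_a\subseteq\tA$ be the ring of sums $\sum_{k\geq0}(\pi/Z^a)^kx_k$ with $x_k\in\tA^+$, and put $\tB^\dagger:=\bigcup_aR_a[1/\pi Z]$. This is the usual field of overconvergent elements, since $Z$ differs from the Teichm\"uller lift of its reduction by a unit of $R_1$. If $|\eta_m|^a>|\pi|$, then $\iota_m(\pi/Z^a)$ is topologically nilpotent in each $B_\dR^+/t^N$, and the usual extension of $\iota_m$ to $R_a$ is computed term by term.

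Put $\bB_L:=\bA_L[1/\pi]$. The field $\bB_L^\dagger:=\bB_L\cap\tB^\dagger$ consists of the bounded elements of the Robba ring $\cR$. The elements of $D^\dagger(U):=D(U)\cap(\tB^\dagger\otimes_LU)$ are called overconvergent. The map $\bB_L\otimes_{\bB_L^\dagger}D^\dagger(U)\to D(U)$ is injective, and $U$ is called overconvergent if it is bijective.

\begin{lemma}\label{lem:oc}
Let $X\in(\tB^\dagger\otimes_LU^*)^H$. For every $y\in D(U)^{\psi=1}$ we have $\Lambda_y(X)\in\bB_L^\dagger$, and $\Lambda_{y,m}(\iota_mX)=\iota_m(\Lambda_yX)$ for all $m\geq m(X)$.
\end{lemma}

\begin{proof}
We may assume $y\in D(S)$. After multiplying $X$ by a power of $\pi Z$, we may also assume $X=\sum_k(\pi/Z^a)^kx_k$ with $x_k\in\tA^{++}\otimes S^*$. Then $x_0$ is $H$-invariant modulo $\pi$. By Lemma \ref{lem:lift} we can write $x_0=X_0+\pi x'$ with $X_0\in\tD^{++}(S^*)$ and $x'\in\tA^{++}\otimes S^*$. The element
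$$(Z^a/\pi)(X-X_0)=(Z^ax'+x_1)+(\pi/Z^a)x_2+\cdots$$
is $H$-invariant and has the same shape as $X$. Iterating, we get $X=\sum_k(\pi/Z^a)^kX_k$ with $X_k\in\tD^{++}(S^*)$. Hence
$$\Lambda_y(X)=\sum_k(\pi/Z^a)^k\Lambda_y(X_k),\qquad\Lambda_y(X_k)\in\bA_L^+,$$
and this lies in $\bB_L^\dagger$. If $|\eta_m|^a>|\pi|$, we can apply $\iota_m$ to both series term by term. The continuity in Proposition \ref{prop:local} then gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:analytic}}

We use two results of Berger.
\begin{itemize}
\item[(B1)] A representation $U$ is analytic if and only if it is overconvergent and the derived action of $\Lie\Gamma=L$ on $\cR\otimes_{\bB_L^\dagger}D^\dagger(U)$ is $L$-bilinear \cite[Thms.\ C and D]{Be}.
\item[(B2)] The locally $L$-analytic vectors of $\widehat L_\infty$ are the elements of $L_\infty$ \cite[Prop.\ 2.10]{Be}.
\end{itemize}
Let $\cR^{(m)}$ be the ring of analytic functions on the annulus $|\eta_m|\leq|Z|<1$.

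\begin{proof}[Proof of (i)]
By (B1), $D(U)$ has a basis $e_1,\dots,e_d$ in $D^\dagger(U)$. The dual basis $(e_i^*)$ lies in $D^\dagger(U^*)$. The coordinates of $y$ are $\langle e_i^*,y\rangle=\Lambda_y(e_i^*)$, so $y$ is overconvergent by Lemma \ref{lem:oc}. The same lemma shows that, for $m$ large independently of $y$,
\begin{equation}\label{f:Mm}
\Lambda_{y,m}(x)=\langle x,\iota_m(y)\rangle\qquad\text{for }x\in M_m:=\bigoplus_iL_m((t))\,\iota_m(e_i^*).
\end{equation}
Since $\iota_m=\iota_{m+1}\circ\varphi$ and the matrix of $\varphi$ has entries in $\bB_L^\dagger$, we have $M_m\subseteq M_{m+1}$ for large $m$. As $\Did(U^*)$ is finite-dimensional and spans $B_\dR\otimes_LU^*$, it suffices by \eqref{f:Mm} to show that each $x\in\Did(U^*)$ lies in $M_n$ for large $n$.

Fix a large $m$, so that $\bigoplus_i\cR^{(m)}e_i$ is $\Gamma$-stable. We have $x=\sum_iw_i\iota_m(e_i^*)$, where $w_i:=\langle x,\iota_me_i\rangle\in(t^{-h}B_\dR^+)^H$ for some $h$. For each $N$, the map
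$$\bigoplus_i\cR^{(m)}e_i\to(t^{-h}B_\dR^+/t^NB_\dR^+)^H,\qquad e\mapsto\langle x,\iota_me\rangle,$$
is continuous, $L$-linear and $\Gamma$-equivariant, and its image is finite-dimensional. By (B1) this image consists of locally $L$-analytic vectors. The leading coefficient of such a vector lies in $L_\infty$ by (B2). Subtracting the leading term and repeating, we find $w_i\in L_\infty((t))$.

The element $1\in\Lie\Gamma$ acts on $L_\infty((t))$ as $t\,d/dt$. Hence $w=(w_i)_i$ satisfies $t\,dw/dt=\Theta w$ for a matrix $\Theta$ over $L_m[[t]]$. For large $k$ the matrix $k-\Theta(0)$ is invertible, and then $c_k(w)$ is an $L_m$-linear function of the preceding coefficients. So all coefficients of $w$ lie in a single $L_n$ with $n\geq m$, and $x\in L_n((t))M_m\subseteq M_n$.
\end{proof}

\begin{proof}[Proof of (ii)]
On $\cR^+[1/t]\otimes_LD_\cris(U)$ we have $\iota_m(F\otimes e)=\iota_m(F)\otimes\varphi^{-m}(e)$ and $\psi(F\otimes e)=\psi(F)\otimes\varphi^{-1}(e)$. So $\psi y=y$ and \eqref{f:iota} give $\iota_m(y)=\pi^{-1}\Tr_{L_{m+1}/L_m}\iota_{m+1}(y)$ for all $m\geq1$. By \eqref{f:trace}, the elements $\iota_m^\reg(y)$ satisfy the same relation. The claim follows from (i) by descending induction on $m$.
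\end{proof}

\begin{proof}[Proof of (iii)]
Let $M$ be the set of $e\in D^\dagger(U)$ such that $\iota_m(e)\in L_m((t))\otimes_L\Did(U)$ for all large $m$. It is a $\bB_L^\dagger$-subspace which contains $y$ and is stable under $\varphi$ and $\Gamma$. The submodule $\bB_L\otimes M$ of $D(U)$ is \'etale. Indeed, its intersection with $D(S)$ is a $\varphi$-stable direct summand, and the determinant of $\varphi$ on it divides the determinant on $D(S)$, which is a unit. Thus $\bB_L\otimes M=D(U')$ for a subrepresentation $U'\subseteq U$, which is overconvergent with $D^\dagger(U')=M$.

Let $(e_i)$ be a basis of $M$. For large $m$ and suitable $h$, the map
$$\iota_m:\bigoplus_i\cR^{(m)}e_i\to t^{-h}L_m[[t]]\otimes_L\Did(U)$$
is continuous and $\Gamma$-equivariant. It is injective, because $\iota_m$ is injective on $\cR^{(m)}$ and the $\iota_m(e_i)$ are linearly independent over $B_\dR$. On the target, $\beta\in\Lie\Gamma$ acts as $\beta t\,d/dt$. So the derived action on the source is $L$-bilinear, and $U'$ is analytic by (B1).
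\end{proof}

\section{Kato's explicit reciprocity law for algebraic characters}

To prove Theorem \ref{thm:Kato}, we approximate the period of $\rho$ by series defined over the fields $L_n$, on which $\Lambda_{y,m}$ is a trace.

\subsection{Approximation of periods}\label{sec:periods}

Let $\sigma:L\to E$ be different from $\id$ and put $i:=i(\sigma)$. The ring homomorphism $\varphi_p^i\otimes\sigma:\tA^+\to\tA^+\otimes_{o_L}o_E$ commutes with $\varphi$ and $G_L$, both of which act trivially on $o_E$. Let $Z_\sigma$ be the image of $Z$ and put
$$t_\sigma:=\log_\LT^\sigma(Z_\sigma)\in B_\dR^+\otimes_LE,\qquad t_\rho:=\prod_{\sigma\neq\id}t_\sigma^{k_\sigma}.$$
The components of $t_\sigma$ in $B_\dR^+\otimes_LE=\prod B_\dR^+$ have the form $\iota^{\sigma'}(t)$ with $\sigma'\neq\id$. So $t_\sigma$ is a unit by \eqref{f:units}. The group $G_L$ acts on $t_\sigma$ through $\sigma\circ\chi$, hence on $t_\rho$ through $\rho$.

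\begin{lemma}\label{lem:approx}
For large $n$ the series $\iota_n(\ell_n)$ is a unit of $L_n[[t]]\otimes_LE$. For every $N$ we have $\iota_n(\ell_n)\to t_\rho$ in $(B_\dR^+/t^N)\otimes_LE$.
\end{lemma}

\begin{proof}
Let $\pi_E$ be a uniformizer of $E$. We have $Z^{p^i}\equiv Z_\sigma\bmod\pi_E$ and $\varphi(Z_\sigma)=[\pi]^\sigma(Z_\sigma)$. Since $[\pi]^\sigma(X)\equiv X^q\bmod\pi_E$, applying $[\pi]^\sigma$ turns a congruence modulo $\pi_E^r$, $r\geq1$, into one modulo $\pi_E^{r+1}$. Hence
$$[\pi^n]^\sigma\big(\varphi^{-n}(Z)^{p^i}\big)\equiv[\pi^n]^\sigma(\varphi^{-n}Z_\sigma)=Z_\sigma\mod\pi_E^{n+1}.$$
These elements are topologically nilpotent in the Banach algebra $(B_\dR^+/t^N)\otimes_LE$, and $\log_\LT^\sigma$ is continuous on the set of such elements. Applying it, we get
$$\iota_n\big(\sigma(\pi)^n\log_\LT^\sigma(Z^{p^i})\big)\to t_\sigma.$$
As $t_\sigma$ is a unit, the case $N=1$ shows that the left side has invertible constant term for large $n$. Raising to the power $k_\sigma$ and multiplying over $\sigma$ gives the lemma.
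\end{proof}

\subsection{Proof of Theorem \ref{thm:Kato}}

By \cite[Thm.\ 6.2]{SV15} we have
$$F:=\Exp^*(\Kum(u)\otimes\eta^{\otimes-1})=\partial\log g_u\in\bA_L^{\psi=1}.$$
For the trivial representation, $Z$ lies in $\tD^{++}(o_L)$ and $\Lambda_F(Z)=ZF$. Hence $\Lambda_{F,n}(1)=\iota_n(F)$ for all $n\geq1$, and \eqref{f:trace} gives
$$\Lambda_{F,m}(a)=\pi^{m-n}\Tr_{L_n/L_m}(a\,\iota_n(F))\qquad\text{for }a\in L_n[[t]],\ n\geq m.$$
Extend $\Lambda_{F,m}$ to $B_\dR^H\otimes_LE$ by $E$-linearity. By Lemma \ref{lem:approx} and continuity, we have coefficientwise
\begin{equation}\label{f:limit}
\pi^{-m}\Lambda_{F,m}(t_\rho^{-1})=\lim_{n\to\infty}\pi^{-n}\Tr_{L_n/L_m}\iota_n(F/\ell_n).
\end{equation}

Now take $U=E(\rho^{-1})=Ev$, regarded as an $L$-linear representation, and let $\mu=\Kum(u)\otimes\eta^{\otimes-1}\otimes v$. Then $\mu_{m,j-1}=\kappa_{m,j,\rho}(u)$. Since $H$ acts trivially on $U$, the characterization \eqref{f:Exp} gives $y=\Exp^*(\mu)=F\otimes v$. Identify $U^*$ with $E(\rho)=Ev^*$ through $\langle av^*,bv\rangle=\Tr_{E/L}(ab)$. Then $\Did(U)=E\,t_\rho v$ and $\Did(U^*)=E\,t_\rho^{-1}v^*$, and
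$$\Lambda_{y,m}(a\,t_\rho^{-1}v^*)=\Tr_{E/L}\big(a\,\Lambda_{F,m}(t_\rho^{-1})\big)\qquad(a\in E).$$
Thus $\iota_m^\reg(y)=\Lambda_{F,m}(t_\rho^{-1})\cdot t_\rho v$. By Theorem \ref{thm:main}, $\exp^{*,\id}(\kappa_{m,j,\rho}(u))$ is $\bd_j\otimes t_\rho v$ times the coefficient of $t^{j-1}$ in \eqref{f:limit}. The Taylor formula \eqref{f:iota} shows that this coefficient is the limit in the statement. \qed

\appendix

\section{Proof of the lifting lemma}\label{app}

For completeness we prove Lemma \ref{lem:lift}, by the method of Tate \cite[\S3.2]{Ta}.

\subsection{A vanishing statement}

\begin{lemma}\label{lem:H1}
Every continuous $1$-cocycle $c:H\to\tA^{++}\otimes S^*$ is the coboundary of an element of $\tA^{++}\otimes S^*$.
\end{lemma}

\begin{proof}
Give $\CC_p^\flat\otimes S^*/\pi$ the supremum norm for a basis of $S^*/\pi$. This norm is $H$-invariant. Let $\bar c$ be the reduction of $c$ modulo $\pi$. Since $H$ is compact, $\|\bar c\|:=\sup_g\|\bar c(g)\|<1$. Fix $r>1$ with $r\|\bar c\|<1$.

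Suppose $\bar c\neq0$, and choose an open normal subgroup $H'\subseteq H$ on which $\bar c$ has norm at most $\|\bar c\|/(2r)$. The extension $(\CC_p^\flat)^{H'}/\widehat L_\infty^\flat$ is a Galois extension of perfect fields with group $H/H'$. Extracting $p$-power roots of an element of trace $1$, we find $\alpha\in(\CC_p^\flat)^{H'}$ of trace $1$ with $|\alpha|\leq r$. Put $\beta:=\sum_gg(\alpha)\bar c(g)$, where $g$ runs over representatives of $H/H'$. Then $\|\beta\|\leq r\|\bar c\|$. For $\gamma\in H$, write $\gamma g=g'h_g$ with $g'$ a representative and $h_g\in H'$. The cocycle relation gives
$$\bar c(\gamma)+(\gamma-1)\beta=\sum_gg'\big(\alpha\,\bar c(h_g)\big),$$
which has norm at most $\|\bar c\|/2$. Iterating, we find that $\bar c$ is the coboundary of an element of norm at most $r\|\bar c\|<1$.

Lift this element to $b_0\in\tA^{++}\otimes S^*$. Then $c(\gamma)-(\gamma-1)b_0=\pi c'(\gamma)$, where $c'$ is again a continuous cocycle with values in $\tA^{++}\otimes S^*$. Repeating the argument yields $b_1,b_2,\ldots\in\tA^{++}\otimes S^*$ such that $c$ is the coboundary of $\sum_k\pi^kb_k$.
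\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Let $Y\in a^{-1}\tA^{++}\otimes S^*$ lift an invariant class. Then $\gamma\mapsto(\gamma-1)Y$ is a cocycle with values in $\tA^{++}\otimes S^*$. It is continuous, because $\pi^kY\in\tA\otimes S^*$ for some $k$ and multiplication by $\pi^k$ is a topological embedding of $\tA$ into itself. By Lemma \ref{lem:H1} it is the coboundary of some $b\in\tA^{++}\otimes S^*$, and $Y-b$ is an invariant lift.
\end{proof}

\end{document}
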